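# Waves with a hyperbolic boundary condition: localized damping and the role of geometric control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parada and Vanspranghe proved that the energy of waves with a dynamic Wentzell boundary condition decays like $1/t$ if the whole dynamic boundary is damped and satisfies the geometric control condition (GCC). We prove this rate for bounded, localized damping, provided the damped set also meets every geodesic of the dynamic boundary. The extra condition cannot be dropped: in an annulus damped on its outer circle, GCC holds and the exact rate is $t^{-6/7}$. We also show that GCC is not necessary for the rate $1/t$, even when the whole dynamic boundary is damped. On the disk, damping on any arc gives exactly $1/t$.

## 1. Results

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a smooth bounded connected domain with boundary $\Gamma$. Let $\Gamma_0$ be a nonempty union of components of $\Gamma$, let $\Gamma_1=\Gamma\setminus\Gamma_0$, and let $0\le b\in L^\infty(\Gamma_0)$. We consider
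$$
\begin{cases}
\partial_t^2u-\Delta u=0&\text{in }\Omega,\\
\partial_t^2u-\Delta_\Gamma u+\partial_\nu u+b\,\partial_tu=0&\text{on }\Gamma_0,\\
u=0&\text{on }\Gamma_1,
\end{cases}\tag{1.1}
$$
with energy
$$
E(u,t)=\frac12\int_\Omega\big(|\nabla u|^2+|\partial_tu|^2\big)+\frac12\int_{\Gamma_0}\big(|\nabla_\Gamma u|^2+|\partial_tu|^2\big).
$$
On $\mathcal H=L^2(\Omega)\oplus L^2(\Gamma_0)$ define
$$
Au=(-\Delta u,\,-\Delta_\Gamma u+\partial_\nu u),\qquad D(A)=\{u\in H^2(\Omega):u|_{\Gamma_0}\in H^2(\Gamma_0),\ u|_{\Gamma_1}=0\}.
$$
This operator is self-adjoint with compact resolvent, and its quadratic form is $\int_\Omega|\nabla u|^2+\int_{\Gamma_0}|\nabla_\Gamma u|^2$ [PV, §2.2]. The decay rate of classical solutions, with data $(u_0,u_1)$, is
$$
\mathcal R(t)=\sup\big\{E(u,t):\ \|(1+A)u_0\|_{\mathcal H}^2+\|(1+A)^{1/2}u_1\|_{\mathcal H}^2\le1\big\},\qquad t\ge1 .
$$

We write $h=1/\lambda\in(0,1]$, $L=-h^2\Delta-1$ and $L_\Gamma=-h^2\Delta_\Gamma-1$. The norm of $L^2(X)$ is $\|\cdot\|_X$, and $H^s_h$ denotes the semiclassical Sobolev spaces.

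A nonempty open set $\omega\subset\Gamma_0$ is *damped* if $b\ge b_0>0$ a.e. on a neighbourhood of $\overline\omega$ in $\Gamma_0$. It satisfies *GCC* if no ray has infinite-order contact with $\Gamma$ and, for some $T$, every generalized ray of length $T$ meets $\omega$ at a nondiffractive point. By [BLR] (see [PV, Appendix B]), GCC implies
$$
\|v\|_\Omega\le C\big(h^{-1}\|Lv\|_\Omega+\|h\partial_\nu v\|_\omega\big),\qquad v\in H^2\cap H^1_0(\Omega).\tag{1.2}
$$

### Best previous results

* For localized, sufficiently smooth damping and $\Gamma_1=\emptyset$, Buffe [Bu] proved $\mathcal R(t)\le C/\log^2(2+t)$.
* For $b\equiv1$, with $\Gamma_0$ satisfying GCC, Parada and Vanspranghe [PV, Theorems 1.2 and 1.3] proved $\mathcal R(t)\le C/t$. They showed that the exponent is sharp for the disk with $b\equiv1$. Earlier work under multiplier conditions is discussed in [PV, §1.2].

Two problems are posed in [PV, §4]. Does the rate $1/t$ persist for localized damping under GCC, as the authors expect? Is GCC necessary for this rate? I know of no later progress on either.

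### New results

**Theorem 1 (localized damping).** *Let $\omega$ be damped and satisfy GCC, or just (1.2). Assume that*

> **(BG)** *every complete geodesic of $\Gamma_0$ meets $\omega$.*

*Then $\mathcal R(t)\le C/t$, and $E(u,t)=o(1/t)$ for each classical solution.*

The main theorem of [PV] is the case $b\equiv1$, $\omega=\Gamma_0$. For $d=2$, (BG) only says that $\omega$ meets each component of $\Gamma_0$. If $\Omega$ is convex with positive principal curvatures, boundary geodesics are gliding rays, so (BG) follows from GCC. In general, GCC alone is not enough.

**Theorem 2 (GCC is not sufficient).** *Let $\Omega=\{1<|x|<R\}\subset\mathbb R^2$ and $\Gamma_0=\Gamma$. Let $b=1$ on the outer circle and $b=0$ on the inner one. The outer circle satisfies GCC, but*
$$c\,t^{-6/7}\le\mathcal R(t)\le C\,t^{-6/7}.$$

**Theorem 3 (the disk).** *Let $\Omega$ be the unit disk and suppose that some arc, however short, is damped. Then $c/t\le\mathcal R(t)\le C/t$.*

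**Theorem 4 (GCC is not necessary in the setting of [PV]).** *Let $b\ge b_0>0$ on all of $\Gamma_0$. Then $\mathcal R(t)\le C/t$ in each of the following cases.*

*(a) For small $h$,*
$$\|v\|_\Omega\le C\big(h^{-2}\|Lv\|_\Omega+\|h\partial_\nu v\|_{\Gamma_0}\big),\qquad v\in H^2\cap H^1_0(\Omega).\tag{1.3}$$

*(b) $\Omega\subset\mathbb R^2$ is the disk $B(0,30)$ minus the five closed unit disks centred at*
$$(\pm20,0),\qquad c_1=(-2,1),\qquad c_2=(0,-1),\qquad c_3=(2,1),$$
*and $\Gamma_1$ consists of the two circles centred at $(\pm20,0)$. Here $\Gamma$ is analytic and $\Gamma_0$ does not satisfy GCC.*

Condition (1.3) is weaker than (1.2) by a full power of $h$. It is the resolvent form of boundary observability for the Dirichlet Schrödinger equation (cf. [Mi]), under which [PV, §4] anticipated proving only slower rates.

**Proposition 5.** *For all $\Omega$, $\Gamma_0$ and $b$, we have $\mathcal R(t)\ge c\,t^{-2}$. In particular, (1.1) is never uniformly stable.*

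The conjecture in [PV] that the exponent $1$ is optimal in every geometry is not settled here.

We keep the idea from [PV] of correcting a quasimode to a Dirichlet quasimode and applying (1.2). The main new step is Lemma 3.2, a boundary layer at the classical Airy scale $h^{2/3}$. It shows that bulk and surface waves decouple to leading order, although they have the same speed.

## 2. Reduction to quasimodes

Let $P(\lambda)=A-\lambda^2+i\lambda b$, where $b$ acts on the boundary component. Suppose some $\omega$ is damped. An eigenfunction of $A$ vanishing on $\omega$ has zero normal derivative there, by the boundary equation, and so vanishes identically. Under this unique continuation property, [AL, Proposition 2.4], based on [BT, Theorem 2.4], gives
$$
\|P(\lambda)^{-1}\|=O(\lambda^\beta)\ \text{ as }\lambda\to+\infty\quad\Longrightarrow\quad\mathcal R(t)=O(t^{-2/(1+\beta)}).
$$
By [BT, Theorem 2.4], $O$ becomes $o$ for each individual classical solution.

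Let $\beta\in\{1,4/3\}$ and suppose the resolvent bound fails. Along a sequence $h\to0$ there are unit vectors $u$ with $P(\lambda)u=o(h^\beta)$. The imaginary part of $\langle P(\lambda)u,u\rangle$ gives $\|\sqrt b\,u\|_{\Gamma_0}=o(h^{(1+\beta)/2})$. Hence $(A-\lambda^2)u=o(1)$. Replacing $u$ by $\mathbf 1_{[0,2]}(h^2A)u$ changes it by $o(h^2)$ in $\mathcal H$. After normalizing, we obtain
$$
\|u\|_{\mathcal H}=1,\quad u=\mathbf 1_{[0,2]}(h^2A)u,\quad\|(A-\lambda^2)u\|_{\mathcal H}=o(1),\quad\|\sqrt b\,u\|_{\Gamma_0}=o(h^{(1+\beta)/2}).\tag{Q}
$$
Each upper bound below is proved by showing that (Q) is impossible. We take $\beta=1$ except in Section 5, and pass to subsequences freely.

For $u\in D(A)$ put $g=u|_{\Gamma_0}$, $N=h\partial_\nu u|_{\Gamma_0}$ and $(h^2A-1)u=h(f,\rho)$. Thus
$$
Lu=hf,\qquad L_\Gamma g=h(\rho-N).\tag{2.1}
$$
Under (Q), $\|(f,\rho)\|_{\mathcal H}=o(h)$.

The Rellich identity, with a vector field extending $\nu$, gives the standard bound
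$$
\|h\partial_\nu v\|_\Gamma\le C\big(\|v\|_{H^1_h(\Omega)}+h^{-1}\|Lv\|_\Omega+\|v\|_{H^1_h(\Gamma)}\big),\qquad v\in H^2(\Omega).\tag{2.2}
$$

**Lemma 2.1.** *Let $u=\mathbf 1_{[0,2]}(h^2A)u$ and $M=\|u\|_{\mathcal H}+\|(f,\rho)\|_{\mathcal H}$. Then*
$$
\|g\|_{H^2_h(\Gamma_0)}+\|N\|_{H^1_h(\Gamma_0)}+h^{-1}\|L_\Gamma g\|_{\Gamma_0}\le CM .
$$

*Proof.* Both $u$ and $(f,\rho)$ are finite sums of eigenfunctions of $h^2A$ with eigenvalues at most $2$. They are smooth by elliptic regularity, and the quadratic form gives
$$\|u\|_{H^1_h(\Omega)}+\|g\|_{H^1_h(\Gamma_0)}+\|f\|_{H^1_h(\Omega)}\le CM.$$
By (2.2), $\|N\|_{\Gamma_0}\le CM$. Then (2.1) gives the bounds on $L_\Gamma g$ and $g$. Elliptic regularity for the Dirichlet problem gives $\|u\|_{H^2_h(\Omega)}\le CM$.

Let $X$ be a smooth vector field on $\overline\Omega$ tangent to $\Gamma$. Then
$$L(hXu)=h^2Xf-h^3[\Delta,X]u=O(hM).$$
Applying (2.2) to $hXu$ yields $\|hXN\|_{\Gamma_0}\le CM$. ∎

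**Lemma 2.2.** *If (Q) holds and $\omega$ is damped, then $\|N\|_\omega\to0$.*

*Proof.* Take a smooth $\chi$ equal to $1$ on $\omega$ and supported where $b\ge b_0$. Since $g=o(h)$ in $L^2(\operatorname{supp}\chi)$,
$$\chi N=\chi\rho-h^{-1}\chi L_\Gamma g=o(1)\quad\text{in }H_h^{-2}.$$
Interpolate with the $H^1_h$ bound of Lemma 2.1. ∎

## 3. Decoupling, and proof of Theorem 1

**Lemma 3.1.** *For every $\kappa\in\mathbb R$ and $\varepsilon>0$ there is $\psi\in C_c^\infty([0,\infty))$ with $\psi(0)=1$ and $\|-\psi''+\kappa s\psi\|_{L^2(ds)}<\varepsilon$.*

*Proof.* Let $Y(s)=\mathrm{Ai}(\kappa^{1/3}s)/\mathrm{Ai}(0)$, with the real cube root. Then $Y''=\kappa sY$. Whatever the sign of $\kappa$, we have $|Y|\le C$ and $|Y'|\le C(1+s)^{1/4}$ for $s\ge0$.

Put $\psi(s)=\chi(s/S)Y(s)$, where $\chi$ is a cutoff equal to $1$ near $0$. The error is $-S^{-2}\chi''(s/S)Y-2S^{-1}\chi'(s/S)Y'$. Its norm is $O(S^{-1/4})$, so it suffices to take $S$ large. ∎

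**Lemma 3.2 (boundary layer).** *Let $\phi=\phi_h\in H^2(\Gamma_0)$ satisfy $\|\phi\|_{\Gamma_0}=O(1)$ and $\|L_\Gamma\phi\|_{\Gamma_0}=O(h)$. There are $w=w_h\in H^2(\Omega)$, vanishing near $\Gamma_1$, such that $w|_{\Gamma_0}=\phi$ and*
$$
\|w\|_\Omega+\|h\partial_\nu w\|_{\Gamma_0}+h^{-1}\|Lw\|_\Omega\longrightarrow0 .
$$

*Proof.* In a collar of $\Gamma_0$, let $y$ be the distance to $\Gamma_0$. Taylor expansion in $y$ of the tangential Laplacian gives
$$
L=-h^2\partial_y^2-h^2m(y,x)\partial_y+L_\Gamma+y\,h^2Q+y^2h^2Q_y .\tag{3.1}
$$
Here $m$ is smooth, and $Q$, $Q_y$ are second-order differential operators on $\Gamma_0$ with smooth, uniformly bounded coefficients. Let $q(x,\xi)$ be the principal symbol of $h^2Q$, which is real.

Fix $\varepsilon>0$. By Lemma 3.1 and compactness, the unit cosphere bundle $S^*\Gamma_0$ is covered by open sets $U_1,\dots,U_J\subset T^*\Gamma_0$ with profiles $\psi_j\in C_c^\infty([0,\infty))$ such that
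$$\psi_j(0)=1,\qquad\|-\psi_j''+q(x,\xi)s\psi_j\|_{L^2(ds)}<\varepsilon\quad\text{for }(x,\xi)\in U_j.$$
Choose $0\le a_j\in C_c^\infty(U_j)$ with $\sum a_j\le1$ everywhere and $\sum a_j=1$ near $S^*\Gamma_0$. Put
$$\phi_j=\mathrm{Op}_h(a_j)\phi\quad(j\ge1),\qquad\phi_0=\phi-\sum_{j\ge1}\phi_j,\qquad\psi_0=\psi_1.$$
By the semiclassical calculus [Zw], every $\phi_j$ is bounded in $H^2_h$ and satisfies $L_\Gamma\phi_j=O(h)$. Since $L_\Gamma$ is elliptic off $S^*\Gamma_0$, we also have $\phi_0=O(h)$ in $H^2_h$.

Define
$$w=\sum_{j=0}^J\psi_j(h^{-2/3}y)\,\phi_j .$$
For small $h$ this is supported in the collar, and its trace is $\phi$. Moreover $\|w\|_\Omega+\|h\partial_\nu w\|_{\Gamma_0}=O_\varepsilon(h^{1/3})$.

In the variable $s=h^{-2/3}y$, (3.1) gives
$$
Lw=h^{2/3}T_h\phi+O_\varepsilon(h)\quad\text{in }L^2(ds\,d\sigma),\qquad T_h=\sum_{j\ge1}\big(-\psi_j''(s)+s\psi_j(s)\,h^2Q\big)\mathrm{Op}_h(a_j).
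$$
The operator $T_h^*T_h$ is a semiclassical pseudodifferential operator on $\Gamma_0$ with principal symbol
$$\Big\|\sum_{j\ge1}a_j(x,\xi)\big(-\psi_j''+q(x,\xi)s\psi_j\big)\Big\|^2_{L^2(ds)}\le\varepsilon^2 .$$
Hence $\|T_h\|\le\varepsilon+o(1)$. Since $dy=h^{2/3}ds$, we get $\limsup h^{-1}\|Lw\|_\Omega\le C\varepsilon$, with $C$ independent of $\varepsilon$. Now let $\varepsilon\to0$ slowly enough as $h\to0$. ∎

**Proposition 3.3 (decoupling).** *Assume (Q).*

*(a) There are $v\in H^2\cap H^1_0(\Omega)$ with*
$$\|u-v\|_\Omega+\|N-h\partial_\nu v\|_{\Gamma_0}+h^{-1}\|Lv\|_\Omega\to0.$$

*(b) Any semiclassical measure $\mathfrak m$ of $g$ is carried by $S^*\Gamma_0$, has mass $\lim\|g\|^2_{\Gamma_0}$, and is invariant under the geodesic flow of $\Gamma_0$.*

*Proof.* By Lemma 2.1, Lemma 3.2 applies to $\phi=g$. Taking $v=u-w$ gives (a).

The first two claims in (b) follow from $L_\Gamma g=O(h)$ and the $H^2_h$ bound on $g$. For invariance, let $\phi$ and $w$ be as in Lemma 3.2. Green's formula gives
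$$
\langle N,\phi\rangle_{\Gamma_0}=h^{-1}\langle u,Lw\rangle_\Omega-\langle f,w\rangle_\Omega+\langle g,h\partial_\nu w\rangle_{\Gamma_0}\longrightarrow0 .\tag{3.2}
$$
Let $B=\mathrm{Op}_h(a)$ with $a\in C_c^\infty(T^*\Gamma_0)$. Both $Bg$ and $B^*g$ are admissible choices of $\phi$. By (2.1) and (3.2),
$$
h^{-1}\langle[L_\Gamma,B]g,g\rangle=\langle Bg,\rho-N\rangle-\langle\rho-N,B^*g\rangle\longrightarrow0 .
$$
Thus $\int\{|\xi|^2,a\}\,d\mathfrak m=0$ for every $a$, which is the invariance. ∎

**Proof of Theorem 1.** Assume (Q). Since $\|g\|_\omega\to0$, the measure $\mathfrak m$ vanishes on the open subset $S^*\omega$ of $S^*\Gamma_0$. By (BG), the translates of this set under the geodesic flow cover $S^*\Gamma_0$. Invariance gives $\mathfrak m=0$, so $\|g\|_{\Gamma_0}\to0$.

By Lemma 2.2, Proposition 3.3(a) and (1.2), $\|v\|_\Omega\to0$. Hence $\|u\|_\Omega\to0$. This contradicts $\|u\|_{\mathcal H}=1$. ∎

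## 4. Lower bounds

The next lemma uses Haraux's comparison of damped and undamped solutions [Ha].

**Lemma 4.1.** *Let $\gamma>0$. Suppose that for every large $\Lambda$ there is an eigenfunction $A\varphi=\mu^2\varphi$ with*
$$\|\varphi\|_{\mathcal H}=1,\qquad1\le\mu\le\Lambda,\qquad\int_{\Gamma_0}b|\varphi|^2\le C\Lambda^{-\gamma}.$$
*Then $\mathcal R(t)\ge c\,t^{-2/\gamma}$.*

*Proof.* Let $v=e^{i\mu t}\varphi$, and let $u$ solve (1.1) with the same initial data. Then
$$0\le E(u-v,t)=-\operatorname{Re}\int_0^t\!\!\int_{\Gamma_0}b\,\partial_tu\,\overline{(\partial_tu-\partial_tv)}.$$
By Cauchy–Schwarz, $\iint b|\partial_tu|^2\le\iint b|\partial_tv|^2$. The energy identity now gives
$$E(u,t)\ge\mu^2(1-Ct\Lambda^{-\gamma}).$$
The squared norm of the data in the definition of $\mathcal R$ is at most $6\mu^4$. Taking $\Lambda$ to be a large multiple of $t^{1/\gamma}$ gives $\mathcal R(t)\ge1/(12\Lambda^2)$. ∎

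**Proof of Proposition 5.** Let $\varphi_k$ be orthonormal eigenfunctions of $A$ with frequencies $\mu_k\in[1,\Lambda]$ and traces $g_k$. The form domain contains $H^1_0(\Omega)$, so by min–max and Weyl's law we can take at least $c\Lambda^d$ of them.

Let $\Pi=\mathbf 1_{[0,4\Lambda^2]}(-\Delta_\Gamma)$. Bessel's inequality in $\mathcal H$ gives
$$\sum_k\|\Pi g_k\|_{\Gamma_0}^2\le\operatorname{rank}\Pi\le C\Lambda^{d-1}.$$
By Lemma 2.1, $(-\Delta_\Gamma-\mu_k^2)g_k=O(\Lambda)$, so $\|(1-\Pi)g_k\|_{\Gamma_0}\le C/\Lambda$. Hence some $k$ has $\|g_k\|_{\Gamma_0}^2\le C/\Lambda$. Apply Lemma 4.1 with $\gamma=1$. ∎

## 5. The annulus: proof of Theorem 2

Every generalized ray of length greater than $2R$ meets the outer circle, where all contacts are nondiffractive. So GCC holds.

Let $H_n=J_n+iY_n$ be the Hankel function, and put $\Theta=\sqrt{R^2-1}-\arccos(1/R)$. We use the following asymptotics [DLMF, §10.19], uniform for $\mu-n$ bounded as $n\to\infty$, with constants $C_1,C_2>0$:
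$$
\begin{aligned}
H_n(\mu)&=C_1n^{-1/3}\big(e^{-i\pi/3}+o(1)\big),&H_n'(\mu)&=O(n^{-2/3}),\\
H_n(\mu R)&=C_2n^{-1/2}\big(e^{i(n\Theta+(\mu-n)\sqrt{R^2-1}-\pi/4)}+o(1)\big),&H_n'(\mu R)&=O(n^{-1/2}).
\end{aligned}\tag{5.1}
$$

**Lower bound.** For $|\mu-n|\le n^{-1/4}$ put
$$
\zeta=(n^2R^{-2}-\mu^2)H_n(\mu R)+\mu H_n'(\mu R),\qquad U(r)=|\zeta|^{-1}\operatorname{Im}\big(\bar\zeta H_n(\mu r)\big).
$$
The first term of $\zeta$ dominates, so $\zeta/|\zeta|=-e^{i(n\Theta-\pi/4)}+o(1)$. The function $U(r)e^{in\theta}$ solves the Helmholtz equation and the outer boundary condition
$$(n^2R^{-2}-\mu^2)U(R)+U'(R)=0.$$
This condition and (5.1) give
$$
U(1)=C_1n^{-1/3}\big(\sin(n\Theta+\pi/12)+o(1)\big),\qquad U'(1)=O(n^{1/3}),\qquad U(R)=O(n^{-3/2}).
$$

There is $c>0$ such that $|\sin(n\Theta+\pi/12)|\ge c$ for at least one of any two consecutive integers. This is clear if $\Theta\notin\pi\mathbb Z$, and otherwise the modulus equals $\sin(\pi/12)$.

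For such $n$, the ratio $U'(1)/U(1)$ is real, continuous in $\mu$, and $O(n^{2/3})$. At the endpoints of our interval, $n^2-\mu^2\sim\pm2n^{3/4}$. By the intermediate value theorem, some $\mu$ satisfies the inner boundary condition $(n^2-\mu^2)U(1)=U'(1)$. The resulting normalized eigenfunction has
$$\int_{\Gamma_0}b|\varphi|^2\le R\,|U(R)/U(1)|^2\le Cn^{-7/3}.$$
Lemma 4.1 with $\gamma=7/3$ gives $\mathcal R(t)\ge ct^{-6/7}$.

**Upper bound.** Assume (Q) with $\beta=4/3$. All the squared norms in (Q) are sums over angular Fourier modes, so we may assume $u=U(r)e^{in\theta}$ with $n\ge0$.

Lemma 2.2, Proposition 3.3(a) and (1.2) give $\|u\|_\Omega\to0$. Also $U(R)=o(\lambda^{-7/6})$. Hence $2\pi|U(1)|^2\to1$, and then $L_\Gamma g=O(h)$ forces $n=\lambda+O(1)$. The outer boundary equation gives $U'(R)=o(\lambda^{5/6})$.

Let $Z(r)=H_n(\lambda r)$ and $W_Z=r(UZ'-U'Z)$, and define $W_{\bar Z}$ likewise. By (5.1), $W_Z(R)=o(\lambda^{1/3})$. Moreover $W_Z'=rFZ$, where $Fe^{in\theta}=(-\Delta-\lambda^2)u=o(1)$ in $L^2$. Since $|H_n|$ is decreasing (Nicholson's formula), $|Z|\le C\lambda^{-1/3}$ on $[1,R]$. Thus $W_Z(1)=o(\lambda^{1/3})$, and the same holds for $W_{\bar Z}(1)$. The Wronskian of $J_n$ and $Y_n$ now gives
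$$
\frac{4i}{\pi}\,U(1)=W_Z(1)\bar Z(1)-W_{\bar Z}(1)Z(1)=o(1),
$$
a contradiction. ∎

*Remark.* Taking $\zeta=H_n(\mu R)$ instead gives normalized eigenfunctions with a Dirichlet condition on the outer circle and $\|\mu^{-1}\partial_\nu\varphi\|_{\{r=R\}}=O(\mu^{-1/6})$. So that conservative system is not exactly observable from its outer Neumann trace, in any time. This is the case of equal bulk and surface speeds left open in [BDEM]; see [PV, §4].

## 6. The disk: proof of Theorem 3

Theorem 3 is an analogue of Schrödinger observability on the disk [ALM]. The proof is a direct sparseness argument, in the spirit of Jarník's argument for lattice points on convex curves.

The nonconstant eigenfunctions of $A$ are spanned by the functions $J_n(\mu r)e^{in\theta}$, $n\in\mathbb Z$, $\mu>0$, where
$$
(\mu^2-n^2)J_n(\mu)=\mu J_n'(\mu).\tag{6.1}
$$
The quadratic form shows that $\mu\ge|n|$.

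**Lower bound.** For $n=0$, equation (6.1) has a root between any two consecutive positive zeros of $J_0$, because $J_0'$ has opposite signs at them. At such a root,
$$
J_0(\mu)^2=\mu^{-2}J_0'(\mu)^2\le\mu^{-2}\big(J_0(\mu)^2+J_0'(\mu)^2\big)=2\mu^{-2}\int_0^1J_0(\mu r)^2r\,dr .
$$
Apply Lemma 4.1 with $\gamma=2$.

For the upper bound we need the following lemma.

**Lemma 6.1.** *Let $\varepsilon_\lambda\to0$. Let $S_\lambda$ be the set of $n$ for which (6.1) has a root with $|\mu^2-\lambda^2|\le\varepsilon_\lambda$. For each $K$ and all large $\lambda$, no interval of length $2K$ contains three points of $S_\lambda$.*

*Proof.* Otherwise, along a subsequence, there are $n_1<n_2<n_3$ in $S_\lambda$ with constant differences, roots $\mu_i=\lambda+o(h)$, and $hn_i\to s_0$. Since $S_\lambda=-S_\lambda$, we may assume $s_0\in[0,1]$.

*Case $s_0<1$.* Put $s=n/\mu$ and $F(s)=\sqrt{1-s^2}-s\arccos s$. Stationary phase in $J_n(\mu)=\frac1{2\pi}\int_{-\pi}^\pi e^{i(\mu\sin t-nt)}dt$ gives, locally uniformly for $|s|<1$,
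$$
J_n(\mu)=\mu^{-1/2}\operatorname{Re}\Big[e^{i(\mu F(s)-\pi/4)}\big(a_0(s)+\mu^{-1}a_1(s)+O(\mu^{-2})\big)\Big],\tag{6.2}
$$
with $a_0,a_1$ smooth and $a_0>0$. The derivative $J_n'(\mu)$ has an expansion of the same form with other smooth coefficients. Writing (6.1) as $J_n=J_n'/(\mu(1-s^2))$, we obtain
$$\mu F(s)+\mu^{-1}G(s)\in\tfrac{3\pi}4+\pi\mathbb Z+O(\mu^{-2})$$
for a smooth real function $G$. Hence there are integers $k_i$ with
$$
\lambda F(hn_i)=\tfrac{3\pi}4+\pi k_i-hG(s_0)+o(h),\qquad i=1,2,3.
$$
Combine these equations with the integer coefficients $n_3-n_2$, $n_1-n_3$, $n_2-n_1$, whose sum is zero. This gives
$$
\tfrac12hF''(s_0)(n_2-n_1)(n_3-n_1)(n_3-n_2)\in\pi\mathbb Z+o(h).
$$
That is impossible, because $F''(s_0)=(1-s_0^2)^{-1/2}\ne0$.

*Case $s_0=1$.* Bessel's equation has bounded coefficients between $\lambda$ and $\mu_i=\lambda+o(h)$. So (6.1) implies
$$
h(\lambda^2-n_i^2)J_{n_i}(\lambda)-J_{n_i}'(\lambda)=o\big(|J_{n_i}(\lambda)|+|J_{n_i}'(\lambda)|\big).\tag{6.3}
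$$
At the argument $\lambda$ we have $J_{n+1}+J_{n-1}=2hnJ_n$ and $2J_n'=J_{n-1}-J_{n+1}$. Let $m=|J_{n_1}(\lambda)|+|J_{n_1+1}(\lambda)|>0$. Since $hn_1\to1$, along a subsequence there is $(p,q)\ne(0,0)$ such that, for each fixed $j$,
$$J_{n_1+j}(\lambda)/m\to p+qj,\qquad J'_{n_1+j}(\lambda)/m\to-q.$$
If $\lambda-n_1\to\infty$, then (6.3) gives $p+qj=0$ for three values of $j$. Otherwise we may assume $\lambda-n_1\to\tau\in\mathbb R$, and (6.3) gives $2(\tau-j)(p+qj)+q=0$ for three values of $j$. In both cases $p=q=0$, a contradiction. ∎

**Upper bound.** Assume (Q), and let $\omega$ be a damped arc. Choose $\varepsilon_\lambda\to0$ with $\|(A-\lambda^2)u\|_{\mathcal H}=o(\varepsilon_\lambda)$. Let $u^*$ be the spectral projection of $u$ onto $\{|A-\lambda^2|\le\varepsilon_\lambda\}$. Then $u-u^*\to0$ in $\mathcal H$. Lemma 2.1 applied to $u-u^*$ gives $\|N-N^*\|_\Gamma\to0$, where
$$N^*=h\partial_\nu u^*=\sum_{n\in S_\lambda}N_ne^{in\theta}.$$

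Take a nonzero $\chi\in C_c^\infty(\omega)$ with $\chi\ge0$. Then $\delta=\hat\chi(0)-\sup_{j\ne0}|\hat\chi(j)|$ is positive. Choose $K$ with $\sum_{|j|>K}|\hat\chi(j)|\le\delta/2$. By Lemma 6.1, each point of $S_\lambda$ has at most one other point of $S_\lambda$ within distance $K$. Schur's test gives
$$
\frac1{2\pi}\int\chi|N^*|^2d\theta\ge\frac\delta2\sum_n|N_n|^2 .
$$
With Lemma 2.2, this shows that $N\to0$ on the whole circle.

Now (1.2) for the whole circle and Proposition 3.3(a) give $\|u\|_\Omega\to0$. The arc $\omega$ satisfies (BG), so $\|g\|_\Gamma\to0$ as in the proof of Theorem 1. This contradicts (Q). ∎

## 7. Proof of Theorem 4

Assume (Q). All of $\Gamma_0$ is damped, so Lemma 2.2 and (2.1) give
$$
\|N\|_{\Gamma_0}=o(1),\qquad\|g\|_{H^2_h(\Gamma_0)}=o(h),\qquad\|(f,\rho)\|_{\mathcal H}=o(h),\qquad\|u\|_\Omega\to1.\tag{7.1}
$$

### 7.1. Part (a)

We use the lifting of [PV, §3.2.3]. Let $w\in H^2(\Omega)$ solve $(L+ih)w=0$ with $w|_\Gamma=u|_\Gamma$. Pairing the equation with $w$ and taking imaginary and real parts gives
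$$\|w\|^2_{H^1_h(\Omega)}\le C\|h\partial_\nu w\|_{\Gamma_0}\|g\|_{\Gamma_0}.$$
Together with (2.2), this yields
$$\|w\|_{H^1_h(\Omega)}+\|h\partial_\nu w\|_\Gamma\le C\|g\|_{H^1_h(\Gamma_0)}=o(h).$$
So $v=u-w\in H^2\cap H^1_0$ satisfies $Lv=hf+ihw=o(h^2)$ and $\|h\partial_\nu v\|_{\Gamma_0}=o(1)$. By (1.3), $v\to0$, contradicting (7.1). ∎

### 7.2. An uncertainty lemma

In part (b), a trapped ray grazes $\Gamma_0$ on alternate sides. A related geometric mechanism appears for rough interior damping in [BG2]. The following lemma will show that a wave cannot pass all three obstacles. Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, and let $\Pi_S$ be the projection onto the Fourier modes $n\in S$.

**Lemma 7.1.** *Let $\Phi_\pm(\theta)=\pm2\cos\theta+2\sin\theta$. Let $w=w_\lambda\ge0$ be bounded in $L^1(\mathbb T)$ and tend to $0$ in $L^1$ outside every neighbourhood of $\theta=0$. Suppose that, for both signs, $e^{i\lambda\Phi_\pm}w$ differs by $o(1)$ in $L^1$ from a function whose Fourier coefficients vanish for $n\le2\lambda$. Then $\int w\to0$.*

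*Proof.* By the Morse lemma, near a small closed interval $I$ around $0$ we have
$$\Phi_\pm(\theta)-2\theta=\pm2\mp s_\pm(\theta)^2,$$
where $s_\pm=\theta+O(\theta^2)$ are diffeomorphisms. Take a cutoff $\chi$ supported in the interior of $I$ and equal to $1$ near $0$. Put
$$m_\pm=\Pi_{\{n\le2\lambda\}}(\chi e^{i\lambda\Phi_\pm}).$$

With $M=\lfloor2\lambda\rfloor$, this projection is one half of the identity plus principal-value convolution with
$$
\frac1{2\pi}\,\frac{e^{iMt}}{1-e^{-it}}=\frac{e^{2i\lambda t}}{2\pi}\Big(\frac1{it}+k_\lambda(t)\Big),
$$
where $k_\lambda$ is bounded in $C^1([-\pi,\pi])$. In particular, $m_\pm$ is uniformly bounded outside $I$.

For $\theta\in I$, put $s=s_\pm(\theta)$ and change the integration variable to $s'=s_\pm(\theta')$. The amplitude becomes $\chi(\theta)/(2\pi i(s-s'))$ plus a function of $s'\in\mathbb R$ that is uniformly bounded and of uniformly bounded variation. By van der Corput's lemma, the latter contributes $O(\lambda^{-1/2})$. Hence, uniformly on $I$,
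$$
e^{-i\lambda\Phi_\pm}m_\pm=\chi(\theta)\Big(\frac12+\frac1{2\pi i}\,\mathrm{p.v.}\!\int_{\mathbb R}\frac{e^{\mp i\lambda(s'^2-s^2)}}{s-s'}\,ds'\Big)+O(\lambda^{-1/2}).
$$
For the lower sign the integral is $\mathcal F(\sqrt\lambda\,s)$, and for the upper sign it is $\overline{\mathcal F(\sqrt\lambda\,s)}$, where
$$
\mathcal F(\tau)=-\,\mathrm{p.v.}\!\int_{\mathbb R}e^{it^2+2i\tau t}\,\frac{dt}t=-2i\sqrt\pi\,e^{i\pi/4}\int_0^\tau e^{-it^2}dt .
$$

The function $\mathcal F$ is continuous and has finite limits at $\pm\infty$. So $m_\pm$ is uniformly bounded on $\mathbb T$. Since $s_+/s_-\to1$ as $\theta\to0$, we also have $\mathcal F(\sqrt\lambda s_+)-\mathcal F(\sqrt\lambda s_-)\to0$ uniformly on $I$. Therefore
$$
\operatorname{Re}\big(e^{-i\lambda\Phi_+}m_++e^{-i\lambda\Phi_-}m_-\big)=\chi+o(1)\quad\text{uniformly on }I.
$$
By the hypothesis and orthogonality, $\int e^{i\lambda\Phi_\pm}w\,\overline{m_\pm}\to0$. Adding the real parts gives $\int\chi w\to0$, and the lemma follows. ∎

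### 7.3. Part (b)

The ray bouncing along $\ell=[-19,19]\times\{0\}$ meets $\Gamma_0$ only at three diffractive points. So GCC fails. We write $B_r=B(0,r)$.

**Step 1: concentration on $\ell$.** We use the defect-measure form of the theorem of Bardos, Lebeau and Rauch ([BLR], [BG1], [BL], applied to $he^{it/h}v$):

> Assume there is no infinite-order contact. Let $v\in H^2\cap H^1_0(\Omega)$ satisfy $\|v\|_\Omega\to1$, $\|Lv\|_\Omega=o(h)$ and $\|h\partial_\nu v\|_{\Gamma_0}\to0$. Then, along a subsequence, $|v|^2dx$ converges weakly to a probability measure on $\overline\Omega$. Its support is a union of complete generalized rays, none of which meets $\Gamma_0$ at a nondiffractive point.

In our domain, such a ray never touches the outer circle and is not deflected by the three middle disks. It is therefore a bounded billiard trajectory outside the two disks centred at $(\pm20,0)$. Along it $x_2^2$ is a convex function of time, also across reflections. Being bounded, it is constant, which forces the ray to be $\ell$.

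By Proposition 3.3(a) and (7.1), we conclude that
$$
|u|^2dx\ \text{ converges weakly to a measure whose support is exactly }\ell.\tag{7.2}
$$

**Step 2: filling in the middle disks.** We construct $\tilde u\in L^2(B_{10})$ such that

1. $\tilde u=u\mathbf 1_\Omega+o(1)$ and $L\tilde u=o(h)$ in $L^2(B_{10})$;
2. in each $B(c_j,1.1)$, the angular Fourier modes of $\tilde u$ about $c_j$ with $|n|\le\lambda$ vanish.

The disks $B(c_j,1.2)$ are disjoint, so we treat one at a time. In polar coordinates about $c_j$, write $u=\sum r^{-1/2}z_n(r)e^{in\theta}$ and $f=\sum r^{-1/2}f_n(r)e^{in\theta}$ for $1\le r\le1.2$. Let $g_n,\rho_n$ be the Fourier coefficients of $g,\rho$. Then (2.1) reads
$$
-h^2z_n''+\Big(\frac{h^2(n^2-\frac14)}{r^2}-1\Big)z_n=hf_n,\qquad z_n(1)=g_n,\qquad z_n'(1)=(n^2-\lambda^2+\tfrac12)g_n-\lambda\rho_n .\tag{7.3}
$$

*Modes $|n|\le\lambda$.* The function $V=1-h^2n^2r^{-2}+h$ is nondecreasing, and $V\ge h+1-r^{-2}$. For $\mathcal E=|z_n|^2+|hz_n'|^2/V$, equation (7.3) gives
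$$\mathcal E'\le2V^{-1/2}\sqrt{\mathcal E}\,\big(|f_n|+\sqrt{\mathcal E}\big),\qquad|hz_n'(1)|\le\lambda V(1)|g_n|+|\rho_n|.$$
Since $\int_1^{1.2}V^{-1/2}dr\le C$, Gronwall's lemma yields
$$
\sup_r\sqrt{\mathcal E}\le C\big(\lambda|g_n|+h^{-1/2}|\rho_n|+h^{-1/2}\|f_n\|_{L^2}\big).
$$
By (7.1) the right side is $o(1)$ in $\ell^2$. So the sum $u^{\rm low}$ of these modes and $h\partial_ru^{\rm low}$ are both $o(1)$ in $L^2$.

Subtract $\eta(r)u^{\rm low}$ from $u$, where $\eta$ is smooth, equals $1$ for $r\le1.1$, and vanishes near $r=1.2$. This changes $u$ by $o(1)$ and $Lu$ by $o(h)$.

*Modes $|n|>\lambda$.* Put $k_n=(n^2-\lambda^2+\lambda^{4/3})^{1/2}$, so that $h^{1/3}|n|\le k_n\le|n|$. Extend $z_n$ by zero to $r<1$. On the side $\pm(r-1)>0$, add
$$
\tilde\eta(r)\,\alpha_n^\pm e^{-k_n|r-1|},\qquad\alpha_n^\pm=\tfrac12\big(z_n'(1)/k_n\mp z_n(1)\big),
$$
where $\tilde\eta\in C_c^\infty(0.9,1.1)$ equals $1$ near $r=1$. The resulting function is $C^1$ across $r=1$. By (7.3) and (7.1),
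$$
h|n|\,|\alpha_n^\pm|\le C\big(hn^2|g_n|+h^{-1/3}|\rho_n|\big)=o(1)\quad\text{in }\ell^2 .
$$
On either side, the operator in (7.3) multiplies $e^{-k_n|r-1|}$ by
$$h^2n^2(r^{-2}-1)-h^{2/3}-h^2/(4r^2).$$
It therefore maps $\tilde\eta e^{-k_n|r-1|}$ to a function with $L^2$ norm at most
$$C\big(h^2n^2k_n^{-3/2}+h^{2/3}k_n^{-1/2}\big)\le Ch\cdot h|n|.$$
So the added terms sum to $o(1)$ in $L^2$ and contribute $o(h)$ to $L\tilde u$. This gives properties 1 and 2.

**Step 3: plane waves.** The free outgoing resolvent $(-\Delta-(\lambda+i0)^2)^{-1}$ has norm $O(h)$ on $L^2(B_{10})$. Using it to remove the error in property 1, we write $\tilde u=U+o(1)$ with $LU=0$ in $B_{10}$.

By (7.2), any semiclassical measure of $U$ in $B_{10}$ is carried by $\{x_2=0\}$. It is invariant under straight-line motion, so it is carried by $\{x_2=\xi_2=0\}$. With $D=-i\partial$ and $\theta$ the polar angle about the origin, this and interior elliptic estimates give
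$$
hD_{x_2}U\to0,\qquad hD_\theta U\to0\qquad\text{in }L^2(B_8).\tag{7.4}
$$

For $\phi\in L^2(\mathbb T)$ let
$$\mathcal W\phi(x)=\sqrt\lambda\int_{\mathbb T}e^{i\lambda(x_1\cos\theta+x_2\sin\theta)}\phi(\theta)\,d\theta.$$
This operator maps $e^{in\theta}$ to $2\pi i^n\sqrt\lambda J_n(\lambda r)e^{in\theta}$. It is uniformly bounded from $L^2(\mathbb T)$ to $L^2(B_8)$, by the standard trace estimate for the Fourier transform on circles. For $0<r_0<r_1$ and large $\lambda$, (6.2) gives $\lambda\int_0^{r_1}J_n(\lambda r)^2r\,dr\ge c$ for all $|n|\le r_0\lambda$. Hence
$$
\|\Pi_{\{|n|\le r_0\lambda\}}\phi\|_{\mathbb T}\le C\|\Pi_{\{|n|\le r_0\lambda\}}\mathcal W\phi\|_{B_{r_1}}.\tag{7.5}
$$

Truncate the Fourier–Bessel series of $U$ to $|n|\le\lambda$. By (7.4), this gives $U=\mathcal W\phi+o(1)$ in $L^2(B_8)$, where $\phi$ is a trigonometric polynomial of degree at most $\lambda$. The remainder solves the Helmholtz equation, so it is also $o(1)$ in $H^1_h(B_7)$. Since $hD_{x_2}\mathcal W\phi=\mathcal W(\phi\sin\theta)$, (7.4) and (7.5) give
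$$
\|\phi\|_{\mathbb T}=O(1),\qquad\|hD_\theta\phi\|_{\mathbb T}+\|\phi\sin\theta\|_{\mathbb T}\to0 .\tag{7.6}
$$
So $\phi=\phi_++\phi_-+o(1)$, where $\phi_+$ and $\phi_-$ are obtained from $\phi$ by fixed smooth cutoffs near $\theta=0$ and $\theta=\pi$ respectively.

**Step 4: conclusion.** Let $E_j(\theta)=e^{i\lambda c_j\cdot(\cos\theta,\sin\theta)}$, so that $\mathcal W\phi(c_j+x)=\mathcal W(E_j\phi)(x)$. Property 2 and (7.5), with $r_0=1$ and $r_1=1.1$, give
$$\Pi_{\{|n|\le\lambda\}}(E_j\phi)\to0.$$

Let $\sigma_j$ be the second coordinate of $c_j$, so $\sigma_1=\sigma_3=1$ and $\sigma_2=-1$. By (7.6), $(hD_\theta\mp\sigma_j)(E_j\phi_\pm)\to0$ in $L^2$. Therefore
$$
E_j\phi_+=\Pi_{\{\sigma_jn>0\}}(E_j\phi)+o(1)=\Pi_{\{\sigma_jn>\lambda\}}(E_j\phi)+o(1)\quad\text{in }L^2(\mathbb T).
$$
It follows that, up to $o(1)$ in $L^1$, the two products
$$
E_1\phi_+\overline{E_2\phi_+}=e^{i\lambda\Phi_-}|\phi_+|^2,\qquad E_3\phi_+\overline{E_2\phi_+}=e^{i\lambda\Phi_+}|\phi_+|^2
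$$
have only Fourier modes $n>2\lambda$. Lemma 7.1 gives $\phi_+\to0$. The reflection $x_1\mapsto-x_1$ preserves the configuration, so also $\phi_-\to0$.

Hence $u\to0$ in $L^2(\Omega\cap B_8)$, which contradicts (7.2). ∎
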